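# Maximum likelihood Gaussian process interpolation: an oracle inequality, and divergence for the Gaussian kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deterministic function is observed without noise and interpolated by a Gaussian process whose kernel is chosen by maximum likelihood. We prove that, for stationary kernels of finite smoothness, the fitted interpolant attains the best error bound offered by any kernel in the family, up to logarithmic factors. The family may be nonparametric. For Matérn kernels with unconstrained lengthscales this gives minimax rates, adaptation to unknown smoothness and to the number of relevant inputs, and stability under perturbation of the data. In contrast, the maximum likelihood interpolant with the Gaussian kernel can diverge exponentially for a $C^\infty$ function on an interval.

## 1. Introduction

Karvonen and Oates [1] showed that the maximum likelihood lengthscale can be infinite for noiseless data. They single out as an important open problem the behaviour of the estimator, and of the resulting predictions, for a fixed unknown function. They also point out that existing convergence theory needs artificial bounds on the parameters. This paper addresses the question about predictions.

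**Best previous results.**

- For a kernel chosen in advance, optimal or nearly optimal error bounds are known for quasi-uniform points [2] and random points [3]. The dependence on a prescribed Matérn lengthscale is analysed in [4].
- For estimated parameters, the general error bounds are those of Teckentrup [5] and Wynne, Briol and Girolami [6]. They assume that the estimates stay in a fixed compact set. They do not use the likelihood, so they cannot show that maximising it helps.
- For deterministic functions, there are results on the estimators of the variance [7], the Matérn smoothness [8, 9], and the univariate Gaussian lengthscale [10].
- Parameter asymptotics are known for noisy data drawn from the Matérn model [11]. Adaptive rates are known in noisy models [12, 13]. Those arguments rely on the noise.

**What is new.** Theorem 1 is an oracle inequality for maximum likelihood interpolation. It removes the compactness assumption, and it shows that the likelihood finds structure that makes convergence faster. To my knowledge, Corollaries 4 and 5 are the first proofs that maximum likelihood interpolation converges at the rate of the intrinsic dimension. Theorem 6 shows that the Gaussian kernel, criticised on other grounds in [14], can be inconsistent when fitted by maximum likelihood.

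The main idea is that $(\det K_X)^{1/n}$ is comparable to the squared worst-case interpolation error of the kernel $K$, *uniformly over all kernels in the class*. Maximising the likelihood therefore amounts to minimising an error bound.

## 2. Results

### 2.1 Setting

Let $\Omega=[0,1]^d$, let $X=(x_1,\dots,x_n)$ be points of $\Omega$, and write $\|u\|_X^2=n^{-1}\sum_i|u(x_i)|^2$. A *kernel* is a function
$$K(x)=\int e^{i\xi\cdot x}\,\mu_K(d\xi),$$
where $\mu_K$ is a symmetric probability measure. Its reproducing kernel Hilbert space is $H_K$, with norm $\|\cdot\|_K$, and $K_X=(K(x_i-x_j))_{ij}$.

Data $y\in\mathbb R^n$ are modelled as $N(0,\sigma^2\Sigma)$ with $\Sigma=K_X+\tau I$. Interpolation is the case $\tau=0$. The posterior mean is $\sum_i(\Sigma^{-1}y)_iK(\cdot-x_i)$. The likelihood is maximised in $\sigma$ at $\sigma^2=y^\top\Sigma^{-1}y/n$, where it equals $(2\pi eM)^{-n/2}$ with
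$$M(K,\tau)=\frac{y^\top\Sigma^{-1}y}{n}\,(\det\Sigma)^{1/n}.$$
Thus maximum likelihood minimises $M$. Put $M(K)=M(K,0)$ and $D(K)=(\det K_X)^{1/n}$.

### 2.2 Kernels of finite order

A measure $\mu$ has *order* $\gamma$ if
$$\mu(t^{-1}E)\le(2t)^\gamma\mu(E)\qquad\text{for all }t\ge1\text{ and all Borel }E.\tag{1}$$
Let $\mathcal K_\gamma$ be the set of kernels whose spectral measure has order $\gamma$. Equivalently, $(2t)^\gamma K-K(t\,\cdot)$ is positive semidefinite for all $t\geq1$.

Property (1) is preserved by mixtures and by images under maps that are positively homogeneous of degree one. Orders add for product measures. Hence $\mathcal K_\gamma$ is convex and invariant under $K\mapsto K(A\,\cdot)$ for every matrix $A$, and products of finite-order kernels have finite order. Every Sobolev kernel in the sense of [1] has finite order. The Gaussian kernel does not.

For $a\in[0,\infty)^d$ let $G_a(x)=\exp(-\sum_la_l^2x_l^2)$. Let $\mathcal G_\gamma\subset\mathcal K_\gamma$ consist of the mixtures $\int G_a\,\pi(da)$ in which the probability measure $\pi$ has order $\gamma$. Let $\mathcal G_\gamma^{\rm iso}$ be the subclass where $\pi$ is carried by the diagonal.

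The Matérn kernel $\Phi_\nu$ has spectral density proportional to $(1+|\xi|^2)^{-\nu-d/2}$. It is the mixture of $e^{-a^2|x|^2}$ with density proportional to $a^{-2\nu-1}e^{-1/(4a^2)}$, so it lies in $\mathcal G^{\rm iso}_{2\nu}$. Matérn kernels with arbitrary coordinatewise lengthscales, and their convex combinations and products, therefore lie in some $\mathcal G_\gamma$, with $\gamma$ independent of the lengthscales.

A *cell* is a set $k+[0,1)^d$ with $k\in\mathbb Z^d$. Let $T_K(m)$ be the $\mu_K$-mass outside the $\lfloor m\rfloor$ heaviest cells. Fix an integer $B\ge1$, as large as desired, and put
$$N=n^B,\qquad \varepsilon_n(K)=\sqrt{T_K(n)/n}+n^{-B}.$$

### 2.3 The oracle inequality

A *random design* consists of independent points with a density $p$ on $\Omega$, where $0<p_-\le p\le p_+<\infty$. A *quasi-uniform design* has fill distance and separation distance both comparable to $n^{-1/d}$. We treat three settings, and always require $K_X$ to be invertible.

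| Setting | Design | Admissible kernels | Region $\Omega'$ |
|---|---|---|---|
| A | random | all $K\in\mathcal K_\gamma$ satisfying (2) | a fixed closed cube in $(0,1)^d$ |
| B | random | all $K\in\mathcal G_\gamma$ | $\Omega$ |
| C | quasi-uniform | all $K\in\mathcal G^{\rm iso}_\gamma$ | $\Omega$ |

The extra condition in A asks for polynomial bounds on the conditioning and the effective bandwidth:
$$\lambda_{\min}(K_X)\ge\delta_K:=N^{-1}+n\,\mu_K\big(\mathbb R^d\setminus[-N,N)^d\big).\tag{2}$$
Errors are measured in the norm
$$\|u\|_*=\|u\|_{L^2(\Omega')}+n^{-1/2}\|u\|_{L^\infty(\Omega')}.$$

**Conventions.** Unless stated otherwise, positive constants $b,c,C$ depend only on $d,\gamma,B,\Omega'$ and the design constants, and $n$ exceeds a threshold depending on the same quantities. The letter $L$ denotes $(\log n)^b$ in settings A and B, and a constant in setting C. All of these may change from line to line.

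**Theorem 1.** *With probability at least $1-1/n$ in settings A and B, and always in setting C, the following hold simultaneously for all admissible $K,\hat K$ and all $f\in H_K$.*

*(i) Let $y=f(X)$ and $M(\hat K)\le2M(K)$. Then the posterior mean $\hat f$ and posterior standard deviation $\hat\varsigma$ under $\hat K$, with the estimated variance, satisfy*
$$\|f-\hat f\|_*+\sup_{\Omega'}\hat\varsigma\le L\,\varepsilon_n(K)\|f\|_K.$$

*(ii) Let $y\in\mathbb R^n$ be arbitrary and $M(\hat K,\hat\tau)\le2\inf_{\tau\ge0}M(K,\tau)$. Then the posterior mean under $(\hat K,\hat\tau)$ satisfies*
$$\|f-\hat f\|_*\le L\big(\varepsilon_n(K)\|f\|_K+\|y-f\|_X\big).$$

In particular, if $\hat K$ maximises the likelihood over **any** family $\mathcal F$ of admissible kernels, then
$$\|f-\hat f\|_*\le L\inf_{K\in\mathcal F}\varepsilon_n(K)\|f\|_K.$$
There is no penalty for the size of $\mathcal F$. A maximiser need not exist, as [1] shows. In that case the bound for each $K$ holds for all late terms of every maximising sequence. The corollaries below are understood in the same way.

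Apart from $L$ and the term $n^{-B}$, the bound cannot be improved for any kernel, even by a method that knows the kernel.

**Proposition 2.** *For every $K\in\mathcal K_\gamma$ and any $n$ points, there is an $f$ vanishing at those points with $\|f\|_K\le1$ and $\|f\|_*\ge c\sqrt{T_K(n)/n}$.*

### 2.4 Consequences

In the corollaries $C$ may also depend on the smoothness indices.

**Corollary 3 (optimal rate and stability).** *Let the design be quasi-uniform. Fit $\sigma^2\Phi_\nu(\cdot/\lambda)$ by maximum likelihood over all $\sigma,\lambda>0$, with either $\nu=\bar\nu$ fixed or $\nu\in(0,\bar\nu]$ estimated. If $d/2<s\le\bar\nu+d/2$, then for every $f\in H^s(\mathbb R^d)$ and every $y\in\mathbb R^n$,*
$$\|f-\hat f\|_{L^2(\Omega)}\le C\big(n^{-s/d}\|f\|_{H^s}+\|y-f\|_X\big).$$

The rate $n^{-s/d}$ is minimax, and no nugget is used. Despite the ill-posedness in Hellinger distance found in [1], perturbing the data costs only a constant times the size of the perturbation in this bound.

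**Corollary 4 (automatic relevance determination).** *Let the design be random. Fit a Matérn kernel with one lengthscale per coordinate by maximum likelihood over $\sigma>0$, $\lambda\in(0,\infty]^d$ and $\nu\in(0,\bar\nu]$. With probability at least $1-1/n$, whenever $f$ is a function $g\in H^s(\mathbb R^k)$ of $k$ of the coordinates and $k/2<s\le\bar\nu+k/2$,*
$$\|f-\hat f\|_{L^2(\Omega)}\le CL\,n^{-s/k}\|g\|_{H^s}.$$

**Corollary 5 (unknown directions and additive structure).** *Let the design be random, and fix $0<\underline\nu\le\bar\nu$ and $B_0\ge10\bar\nu+1$. Maximise the likelihood over all finite convex combinations of kernels $\Phi_\nu(A\,\cdot)$ with $\nu\in[\underline\nu,\bar\nu]$ and $\|A\|\le n$, subject to $\lambda_{\min}(K_X)\ge n^{-B_0}$. Let*
$$f(x)=\sum_{j=1}^Jg_j(W_jx),$$
*where $W_j$ has $k_j$ orthonormal rows, $g_j\in H^{s_j}(\mathbb R^{k_j})$, and $s_j-k_j/2\in[\underline\nu,\bar\nu]$. Then for $n\ge n_0(f)$, with probability at least $1-2/n$,*
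$$\|f-\hat f\|_{L^2(\Omega')}\le C_fL\,n^{-\min_js_j/k_j}.$$

The number of components in the fitted kernel is unrestricted and may exceed $n$.

### 2.5 The Gaussian kernel

**Theorem 6.** *There is a density on $[0,1]$, bounded above and away from zero, with the following property. Let $x_1,x_2,\dots$ be independent draws from it. Let $f$ be continuous, zero on $[0,3/4]$ and positive on $(3/4,1]$. Fit $\sigma^2e^{-x^2/(2\lambda^2)}$ to $f(X)$. Almost surely, for all large $n$, the likelihood has a maximiser in $(0,\infty)^2$, and every maximiser satisfies*
$$1\le\hat\lambda\sqrt n\le1.1,\qquad\|f-\hat f\|_{L^2[0,1]}\ge e^{n/20}.$$

One may take $f\in C^\infty$. On the same data the Matérn fit of Corollary 4 then has error $O(Ln^{-\bar\nu-1/2})$.

**Scope.** The exponents $b$ are not optimised. I make no claim about coverage of credible intervals or about adaptively chosen designs. Theorem 6 concerns exact interpolation and uses a strongly non-uniform density.

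## 3. Reduction to two estimates

**Proposition 7.** *For every $X\subset\Omega$, $K\in\mathcal K_\gamma$ and $\tau\ge0$,*
$$\det(K_X+\tau I)^{1/n}\le C\big(n\varepsilon_n(K)^2+\tau\big).$$

**Proposition 8.** *With probability $1-O(n^{-2})$ in settings A and B, and always in C, the following holds. For all admissible $K_1,K_2$ and all $u=g_1+g_2$ with $g_j\in H_{K_j}$,*
$$\|u\|_*\le L\Big(\|u\|_X+\sum_{j=1}^2\|g_j\|_{K_j}\sqrt{D(K_j)/n}\Big).$$

Proposition 7 is proved in Section 4, and Proposition 8 in Sections 5 and 6.

**Proof of Theorem 1.** Let $\Sigma=\hat K_X+\hat\tau I$ and $z=\Sigma^{-1}y$. Then
$$y-\hat f(X)=\hat\tau z,\qquad y^\top\Sigma^{-1}y=\|\hat f\|_{\hat K}^2+\hat\tau|z|^2,\qquad(\det\Sigma)^{1/n}\ge\max\{D(\hat K),\hat\tau\}.$$
Hence $M(\hat K,\hat\tau)\ge\|\hat f\|_{\hat K}^2D(\hat K)/n+\|y-\hat f\|_X^2$. Apply Proposition 8 to $f-\hat f$ and bound $D(K)$ by Proposition 7. For arbitrary $y$ and $f\in H_K$ this gives
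$$\|f-\hat f\|_*\le L\Big(M(\hat K,\hat\tau)^{1/2}+\|y-f\|_X+\varepsilon_n(K)\|f\|_K\Big).\tag{3}$$

(i) The minimum norm property gives $y^\top K_X^{-1}y\le\|f\|_K^2$. Thus $M(\hat K)\le2M(K)\le C\varepsilon_n(K)^2\|f\|_K^2$, and (3) bounds the error.

The posterior standard deviation is $\hat\sigma P_{\hat K}$, where
$$P_{\hat K}(x)=\max\{|u(x)|:\|u\|_{\hat K}\le1,\ u(X)=0\}.$$
Proposition 8 gives $P_{\hat K}\le LD(\hat K)^{1/2}$ on $\Omega'$. Therefore $\hat\varsigma\le LM(\hat K)^{1/2}$ there.

(ii) Take $\tau=n\varepsilon_n(K)^2$. The variational form of kernel ridge regression gives
$$y^\top(K_X+\tau I)^{-1}y\le\|f\|_K^2+n\|y-f\|_X^2/\tau.$$
By Proposition 7, $M(K,\tau)\le C(\varepsilon_n(K)^2\|f\|_K^2+\|y-f\|_X^2)$. Now use (3). ∎

## 4. Spectral tails

**Lemma 9.** *For $K\in\mathcal K_\gamma$ and $2^{d+1}\le m\le m'$, we have $T_K(m)\le C(m'/m)^\gamma T_K(m')$.*

*Proof.* Let $U$ be the union of the $\lfloor m'\rfloor$ heaviest cells, and let $H\ge2\sqrt d$. Let $V$ be the set of $\xi$ with $|\xi|\ge1$ such that $t\xi\in U$ for at least half of the $t\in[H,2H]$, in Lebesgue measure. By (1),
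$$\mu_K\{\xi\notin V:|\xi|\ge1\}\le\frac2H\int_H^{2H}\mu_K(t^{-1}U^c)\,dt\le2(4H)^\gamma T_K(m').$$

We count the cells meeting $V$. Choose a point $\xi_j\in V$ in each of them. Fix a cell $Q\subset U$ that contains a point $z=t_0\xi_{j_0}$ with $t_0\in[H,2H]$, so that $|z|\ge H$.

If $t\xi_j\in Q$ for some $t\in[H,2H]$, then $\xi_j$ is within distance $1/2$ of the segment from $z/(2H)$ to $z/H$. This leaves at most $C|z|/H$ indices $j$. Each has $|\xi_j|\ge|z|/(4H)$, so the set of $t$ with $t\xi_j\in Q$ has measure at most $4\sqrt d\,H/|z|$. Consequently
$$\sum_j\big|\{t\in[H,2H]:t\xi_j\in Q\}\big|\le C.$$
Summing over $Q\subset U$ shows that at most $C_1m'/H$ cells meet $V$.

The open unit ball meets $2^d$ cells. With $H=\max\{2C_1,2\sqrt d\}\,m'/m$, at most $m$ cells cover $V$ and the ball. The first display now gives the claim. ∎

**Proof of Proposition 7.** Put $e_\xi=(e^{i\xi\cdot x_l})_{l\le n}$, so that $K_X=\int e_\xi e_\xi^*\,d\mu_K$. Enumerate the cells of positive mass as $k_j+[0,1)^d$, in decreasing order of their masses $w_j$. For a multi-index $\alpha$ let $v_{j,\alpha}=(e^{ik_j\cdot x_l}x_l^\alpha)_{l\le n}$, so that $|v_{j,\alpha}|^2\le n$.

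For $\xi=k_j+\eta$ in the $j$th cell, $e_\xi=\sum_\alpha(i\eta)^\alpha v_{j,\alpha}/\alpha!$. Cauchy–Schwarz gives
$$K_X\preceq e^d\sum_{j,\alpha}\frac{w_j}{\alpha!}\,v_{j,\alpha}v_{j,\alpha}^*.$$
The terms with $j\le m2^{-|\alpha|}$ have total rank at most $2^dm$. Bounding the trace of the other terms, we find that the decreasing eigenvalues $\lambda_l$ of $K_X$ satisfy
$$\sum_{l>2^dm}\lambda_l\le e^dn\sum_\alpha\frac{T_K(m2^{-|\alpha|})}{\alpha!}.$$

Let $n^{1/3}\le m\le n$ and $\theta=n\varepsilon_n(K)^2+\tau$. Apply Lemma 9 with $m'=n$ to the terms with $m2^{-|\alpha|}\ge2^{d+1}$. The remaining terms have $|\alpha|\ge c\log n$, so their sum is at most $n^{-2B}$. The right side is therefore at most $Cn(n/m)^\gamma\theta$.

Taking $m=l/2^{d+1}$ gives $\lambda_l+\tau\le C(n/l)^{\gamma+1}\theta$ for $l\ge\sqrt n$. For $l<\sqrt n$ use $\lambda_l+\tau\le n+\tau\le n^{2B}\theta$. Multiply these bounds and use $\prod_{l\le n}(n/l)\le e^n$. ∎

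The next two devices are each used twice.

**Flattening.** Call a probability measure *$m$-flat* if every cell has mass at most $1/m$. Suppose a finite measure $\mu$ has mass $T>0$ outside its $m$ heaviest cells. Scale it down on these cells until each has the mass of the $m$th heaviest. The result is a measure $t\rho\le\mu$, where $\rho$ is $m$-flat and $t\ge T$.

**The Fejér density.** The probability density $q(w)=\prod_l(1-\cos w_l)/(\pi w_l^2)$ is bounded away from zero on $\Omega$. Its characteristic function is $\prod_l(1-|\xi_l|)_+$.

**Proof of Proposition 2.** Let $m=C_0n$ with $C_0$ a large integer. By Lemma 9 we may assume $T_K(m)>0$. Flatten $\mu_K$ to obtain $t\rho$.

The number $P_K(x)$ is the distance in $L^2(\mu_K)$ from $e^{i\xi\cdot x}$ to the span of the functions $e^{i\xi\cdot x_l}$. Let $(\psi_j)$ be an orthonormal basis of this span in $L^2(\rho)$, and put $h_j(x)=\int e^{i\xi\cdot x}\overline{\psi_j}\,d\rho$. Then $P_K^2\ge t(1-\sum_j|h_j|^2)$. Moreover,
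$$\int|h_j|^2q\le\iint_{|\xi-\eta|_\infty<1}|\psi_j(\xi)\psi_j(\eta)|\,d\rho\,d\rho\le3^d/m.$$
So the average of $P_K^2$ over $\Omega'$ is at least $t(1-Cn/m)\ge t/2$. By Lemma 9 this is at least $cT_K(n)$. Take for $f$ the function attaining $P_K(x)$ at a maximum point of $P_K$ in $\Omega'$. ∎

## 5. Proposition 8 in setting A

Put $\Lambda=\log N$ and $m_1=\lceil n\Lambda^{26}\rceil$. Two arguments below use auxiliary randomness, but their conclusions concern $X$ alone.

### 5.1 A uniform lower bound for determinants

The key step is that one random design nearly decorrelates all flat spectra at once. The proof combines Maurey's empirical method with the fact that random frequencies have distinct differences.

**Lemma 10.** *With probability $1-O(n^{-2})$, every $m_1$-flat measure $\rho$ on $[-N,N)^d$ satisfies*
$$\sum_{j\ne l}|\hat\rho(x_j-x_l)|^2\le n/\Lambda,\qquad\text{where }\hat\rho(x)=\int e^{i\xi\cdot x}d\rho.$$

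*Proof.* Since $q\ge cp$, we may generate $X$ by rejection sampling from independent points $w_1,w_2,\dots$ with density $q$. Let $\bar n=\lceil2n/c\rceil$. With probability $1-O(n^{-2})$, the design is contained in $\{w_1,\dots,w_{\bar n}\}$ and $\max_{j\le\bar n}|w_j|\le n^3$. It suffices to bound the sum for this larger set.

Let $r=\lceil\Lambda^6\rceil$. For a tuple $\omega=(\xi_1,\dots,\xi_r,\eta_1,\dots,\eta_r)$ of points in $[-N,N]^d$, define
$$Y_j=\big(e^{i(\xi_a-\eta_b)\cdot w_j}\big)_{a,b\le r}\in\mathbb C^{r^2},\qquad F(\omega)=\Big|\sum_{j\le\bar n}Y_j\Big|.$$
Call $\omega$ *$h$-separated* if the $r^2+1$ points $0$ and $\xi_a-\eta_b$ are pairwise at sup-distance at least $h$.

For a fixed 1-separated tuple, $\mathbb EY_j=0$, $\mathbb EY_jY_j^*=I$ and $|Y_j|=r$. The vector form of the Talagrand–Bousquet inequality [15, §8.9] therefore gives
$$\mathbb P\big(F\ge r\sqrt{\bar n}+t\big)\le\exp\Big(-\frac{t^2/2}{\bar n+2r^2\sqrt{\bar n}+rt/3}\Big).$$
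For $t=r\sqrt{\bar n}\,\Lambda^{-2}$ this is at most $\exp(-r\Lambda^2/4)$.

There are at most $\exp(Cr\Lambda)$ tuples on the grid of mesh $n^{-5}$, so a union bound covers all the 1-separated ones. Rounding a 2-separated tuple to this grid leaves it 1-separated and changes $F$ by at most $Cr\bar nn^{-2}\le t$. Thus, with probability $1-O(n^{-2})$,
$$F(\omega)^2/r^2-\bar n\le5\bar n\Lambda^{-2}\quad\text{for all 2-separated }\omega.\tag{4}$$

Fix points for which (4) holds, and let $\rho$ be any measure as in the statement. Draw the entries of $\omega$ independently from $\rho$. Then
$$\mathbb E_\omega\big[F^2/r^2\big]-\bar n=\sum_{j\ne l}|\hat\rho(w_j-w_l)|^2.$$
Each separation condition involves some entry of $\omega$ with coefficient $\pm1$. Conditioning on the other entries shows that it fails with probability at most $5^d/m_1$. There are at most $r^4$ conditions, and always $F^2/r^2\le\bar n^2$. Hence the sum is at most
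$$5\bar n\Lambda^{-2}+5^dr^4\bar n^2/m_1\le Cn\Lambda^{-2}\le n/\Lambda.\qquad∎$$

**Lemma 11.** *On this event, every kernel satisfying (2) has $T_K(m_1)+\delta_K\le CD(K)$.*

*Proof.* By (2), $\delta_K\le D(K)$, so we may assume $T_K(m_1)>\delta_K$. Flatten the restriction of $\mu_K$ to $[-N,N)^d$. This gives an $m_1$-flat $\rho$ and a number $t$ with $T_K(m_1)-\delta_K\le t\le1$ such that
$$K_X\succeq tR,\qquad R=(\hat\rho(x_j-x_l))_{jl}.$$
By Lemma 10, $\|R-I\|_F^2\le n/\Lambda$. So at most $4n/\Lambda$ eigenvalues of $K_X$ are smaller than $t/2$. By (2) these are at least $1/N$. Therefore $D(K)\ge(t/2)N^{-4/\Lambda}=e^{-4}t/2$. ∎

### 5.2 A uniform sampling inequality

We use the restricted isometry property, as Jahn, Ullrich and Voigtlaender [16] do for sampling recovery.

Regard $\Omega$ as a subset of the torus $\mathbb T=[-\pi,\pi)^d$. The density $p$ is a mixture in which the uniform density has weight $p_-$. Continue the sample indefinitely and take the first $n'=\lfloor p_-n/2\rfloor$ points drawn from the uniform component. Keep each with probability $(2\pi)^{-d}$, and otherwise replace it by a uniform point of $\mathbb T\setminus\Omega$. The resulting points $Z$ are independent and uniform on $\mathbb T$. With probability at least $1-e^{-cn}$, we have $Z\cap\Omega\subset X$.

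Let $\Gamma=\mathbb Z^d\cap[-2N,2N]^d$ and $S=\lfloor n/\Lambda^5\rfloor$. For $z\in\mathbb C^\Gamma$ write $h_z(x)=\sum_kz_ke^{ik\cdot x}$. By [15, Theorem 12.31], if $n'\ge CS\log^4|\Gamma|$, then with probability at least $1-|\Gamma|^{-\log^3|\Gamma|}$,
$$\tfrac12|z|_2^2\le\|h_z\|_Z^2\le\tfrac32|z|_2^2\quad\text{for all $2S$-sparse }z.$$
The condition on $n'$ holds here.

Split an arbitrary $z$ into blocks $z^0,z^1,\dots$ of $S$ entries, in order of decreasing modulus, and put $e(z)=|z-z^0|_1$. Then $\sum_{j\ge2}|z^j|_2\le e(z)/\sqrt S$. Applying the lower bound to $z^0+z^1$ and the upper bound to the other blocks gives
$$|z|_2\le C\big(\|h_z\|_Z+e(z)/\sqrt S\big),\qquad|z|_1\le\sqrt S\,|z|_2+e(z).\tag{5}$$

Choose a Gevrey cutoff $\chi\in C_c^\infty((0,1)^d)$ with $0\le\chi\le1$ and $\chi=1$ on $\Omega'$. Its Fourier transform $\tilde\chi(\xi)=(2\pi)^{-d}\int\chi e^{-i\xi\cdot x}dx$ can be taken to satisfy $|\tilde\chi(\xi)|\le Ce^{-c|\xi|^{1/2}}$.

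Every $g\in H_K$ has the form $g(x)=\int e^{i\xi\cdot x}\phi\,d\mu_K$ with $\|\phi\|_{L^2(\mu_K)}=\|g\|_K$. The Fourier coefficients of $\chi g$ on $\mathbb T$ are $(\chi g)_k=\int\tilde\chi(k-\xi)\phi\,d\mu_K$. For a union of cells $U$, split this integral over $U$ and $U^c$. Cauchy–Schwarz gives
$$\sum_{k:\ \operatorname{dist}(k,U)>\Lambda^3}|(\chi g)_k|\le C\|g\|_K\big(\mu_K(U^c)^{1/2}+N^{-1}\big).\tag{6}$$

Now let $u=g_1+g_2$, and let $z$ be the vector of coefficients of $\chi u$ indexed by $\Gamma$. Put
$$m=n/\Lambda^{3d+6},\qquad E=\sum_j\|g_j\|_{K_j}\big(T_{K_j}(m)+\delta_{K_j}\big)^{1/2}.$$
Apply (6) twice to each $g_j$.

- With $U=[-N,N)^d$ it gives $\|\chi u-h_z\|_\infty\le CE/\sqrt n$. Since $\chi u$ vanishes outside $\Omega$, it follows that $\|h_z\|_Z\le C(\|u\|_X+E/\sqrt n)$.
- With $U$ the union of the $\lfloor m\rfloor$ heaviest cells of $\mu_{K_j}$ it gives $e(z)\le CE$. Indeed, the two sums together omit at most $Cm\Lambda^{3d}\le S$ indices.

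By (5) and Parseval's identity, $\|u\|_*\le C(\|u\|_X+E/\sqrt S)$. Lemmas 9 and 11 give $T_{K_j}(m)+\delta_{K_j}\le LD(K_j)$. This proves Proposition 8 in setting A. ∎

## 6. Proposition 8 in settings B and C

For $K=\int G_a\,d\pi$ define
$$v(a)=\prod_l(1+a_l)-1,\qquad\kappa_K=\pi\{v>n\}.$$
Since $v(ta)\ge tv(a)$ for $t\ge1$, property (1) gives
$$\pi\{v>m\}\le(2m'/m)^\gamma\,\pi\{v>m'\}\qquad(0<m\le m').\tag{7}$$
This holds for arbitrarily small $m$, which is what allows unbounded lengthscales.

In setting B, with probability $1-O(n^{-2})$, every axis-parallel box $Q$ satisfies
$$\#(X\cap Q)\le C(n|Q|+\log n).\tag{8}$$
To see this, apply Chernoff's bound to the boxes in $\Omega$ with vertices in $n^{-1}\mathbb Z^d$, and round $Q\cap\Omega$ outwards. In setting C, (8) holds for cubes, with $1$ in place of $\log n$.

**Lemma 12.** *In setting C, $\kappa_K\le C\lambda_{\min}(K_X)$. In setting B, with probability $1-O(n^{-2})$, $\kappa_K\le LD(K)$ for all $K\in\mathcal G_\gamma$.*

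*Proof.* In setting C, if $v(a)>C_0n$ with $C_0$ large, separation makes the off-diagonal row sums of $(G_a)_X$ at most $1/2$. So $K_X\succeq\frac12\pi\{v>C_0n\}I$, and (7) applies.

In setting B, call two points *$m$-close* if their difference $z$ has $\prod_l|z_l|<(2\log n)^d/m$. If they are not $m$-close and $v(a)>m$, then $(1+a_l)|z_l|\ge2\log n$ for some $l$. Hence $G_a(z)\le e^{-\log^2n}\le1/(2n)$. Any $X'\subset X$ without $m$-close pairs therefore satisfies
$$K_{X'}\succeq\tfrac12\pi\{v>m\}I.\tag{9}$$

With probability $1-O(n^{-2})$, all coordinates of all differences exceed $n^{-4}$ in modulus. Then (9) holds with $X'=X$ and $m=n^{5d}$. By (7), $\lambda_{\min}(K_X)\ge n^{-C}\kappa_K$.

Next take $m=n(\log n)^{2d+1}$. For small $\epsilon$, the set $\{z\in[-1,1]^d:\prod|z_l|<\epsilon\}$ has volume at most $C\epsilon\log^{d-1}(1/\epsilon)$. So, conditionally on the earlier points, $x_i$ is $m$-close to one of them with probability at most $C(\log n)^{-2}$. By comparison with a binomial variable, at most $n/\log n$ points have this property, with probability $1-O(n^{-2})$.

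Remove these points. By (9), (7) and eigenvalue interlacing, all but $n/\log n$ eigenvalues of $K_X$ are at least $\kappa_K/L$. The rest are at least $n^{-C}\kappa_K$. Taking the geometric mean proves the claim. ∎

Fix an integer $r>(\gamma+1)/2$ and define the seminorm
$$[u]=\sum_{\alpha\in\mathcal A}\|\partial^\alpha u\|_{L^2(\Omega)}.$$
Here $\mathcal A=\{0,r\}^d\setminus\{0\}$ in setting B, and $\mathcal A=\{\alpha:|\alpha|=rd\}$ in setting C. In both cases $a^\alpha\le v(a)^r$ for $\alpha\in\mathcal A$ and $a$ in the support of $\pi$.

**Lemma 13.** *Assume (8). For admissible $K$, every $g\in H_K$ splits as $g'+g''$, with $g'$ smooth and*
$$n^{-r}[g']+\|g''\|_*+\|g''\|_X\le L\|g\|_K\sqrt{\kappa_K/n}.$$

*Proof.* Assume $\|g\|_K=1$. Write $K=K'+K''$ by splitting the mixture into $\{v\le n\}$ and $\{v>n\}$. Then $g=g'+g''$ with $\|g'\|_{K'},\|g''\|_{K''}\le1$. The kernel $K'$ is smooth because $a$ is bounded on $\{v\le n\}$.

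The map $\partial^\alpha:H_{K'}\to L^2(\Omega)$, composed with its adjoint, is the integral operator with kernel $\pm\partial^{2\alpha}K'(x-x')$. We have
$$|\partial^{2\alpha}G_a|\le Ca^{2\alpha}G_{a/2},\qquad\int_{[-1,1]^d}G_{a/2}\le\frac C{1+v(a)}.$$
Schur's test and (7) give
$$[g']^2\le C\int_{v\le n}v^{2r-1}d\pi\le C\kappa_K\int_0^nt^{2r-2}(n/t)^\gamma\,dt\le Cn^{2r-1}\kappa_K.$$
The same test with $\alpha=0$ gives $\|g''\|_{L^2(\Omega)}^2\le C\kappa_K/n$. Also $\|g''\|_\infty^2\le K''(0)=\kappa_K$.

Finally, $\|g''\|_X^2\le\lambda_{\max}(K''_X)/n$. On $[-1,1]^d$ we have $G_a(z)\le C\exp(-\frac12\sum_l(1+a_l)^2z_l^2)$. If $v(a)>n$, a box with sides $1/(1+a_l)$ contains at most $L$ design points by (8). Summing over a tiling by such boxes bounds each row sum of $(G_a)_X$ by $L$. Hence $\lambda_{\max}(K''_X)\le L\kappa_K$. ∎

**Lemma 14.** *In setting C, and with probability $1-O(n^{-2})$ in setting B, all smooth $u$ satisfy $\|u\|_*\le L(\|u\|_X+n^{-r}[u])$.*

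*Proof.* In setting C use the sampling inequality [17, Theorem 4.1]. For an integer $k>d/2$ and sufficiently small fill distance $h$, it states that
$$\|u\|_{L^2}+h^{d/2}\|u\|_{L^\infty}\le C\big(h^k|u|_{H^k}+h^{d/2}|u(X)|_2\big).$$
Take $k=rd$.

In setting B we use Smolyak's decomposition. Let $\Pi_j$ be the orthogonal projection in $L^2[0,1]$ onto piecewise polynomials of degree less than $r$ on the dyadic intervals of length $2^{-j}$. Put $\Pi_{-1}=0$. For $k\in\mathbb N_0^d$ let $u_k=\bigotimes_l(\Pi_{k_l}-\Pi_{k_l-1})u$.

These components are orthogonal. Applying the one-dimensional Taylor estimate in each coordinate with $k_l>0$ gives
$$\|u_k\|_{L^2}\le C2^{-r|k|}[u]\qquad(k\ne0).$$
The function $u_k$ is a polynomial of bounded degree on each box $Q$ of a partition into boxes of volume $2^{-|k|}$. So $\sup_Q|u_k|^2\le C2^{|k|}\int_Q|u_k|^2$. In particular, $\sum_ku_k$ converges uniformly to $u$.

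Choose $J$ with $2^J\le n/(\log n)^{d+1}<2^{J+1}$, and let $w=\sum_{|k|\le J}u_k$. For $|k|>J$, the bound on each box and (8) give
$$\|u_k\|_*+\|u_k\|_X\le C2^{(|k|-J)/2}\|u_k\|_{L^2}.$$
Summing,
$$\|u-w\|_*+\|u-w\|_X\le CJ^{d-1}2^{-rJ}[u]\le Ln^{-r}[u].$$

The function $w$ lies in a fixed space $V$, the sum of the ranges of the projections with $|k|\le J$. By Cauchy–Schwarz, all its elements satisfy
$$\|w\|_\infty^2\le\Theta\|w\|_{L^2(p)}^2,\qquad\Theta=C2^JJ^{d-1}\le Cn/\log^2n.$$
Also $\dim V\le n$. By [18, Theorem 1], $\|w\|_X^2\ge\frac12\|w\|^2_{L^2(p)}$ on all of $V$, except with probability $2(\dim V)e^{-cn/\Theta}=O(n^{-2})$. Thus $\|w\|_*\le C\|w\|_X$, and the triangle inequality finishes the proof. ∎

To prove Proposition 8, split $g_1$ and $g_2$ by Lemma 13 and apply Lemma 14 to $g_1'+g_2'$. This gives
$$\|u\|_*\le L\Big(\|u\|_X+\sum_j\|g_j\|_{K_j}\sqrt{\kappa_{K_j}/n}\Big).$$
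Lemma 12 replaces $\kappa_{K_j}$ by $D(K_j)$. The proof of Theorem 1 is complete. ∎

## 7. Proofs of the corollaries

Take $\gamma=2\bar\nu$ and $B\ge\bar\nu+1$. Let $W$ have $k$ orthonormal rows, and let $K=\Phi_\nu(W\cdot)$ and $s=\nu+k/2$. The measure $\mu_K$ lives on a $k$-dimensional subspace. A ball of radius $R\geq1$ in that subspace meets at most $CR^k$ cells and omits mass at most $CR^{-2\nu}$. Hence
$$T_K(m)\le Cm^{-2\nu/k},\qquad\varepsilon_n(K)\le Cn^{-s/k},\qquad\|g(W\cdot)\|_K\le C\|g\|_{H^s(\mathbb R^k)}.\tag{10}$$

**Corollary 4.** Apply Theorem 1(i) in setting B and use (10), with $W$ a coordinate projection. The matrix $K_X$ is almost surely invertible. ∎

**Corollary 5.** Every kernel in the family has $\delta_K\le N^{-1}+Cn(n/N)^{2\underline\nu}$. It therefore satisfies (2) if $B$ is large.

Compare with $K=J^{-1}\sum_jK_j$, where $K_j=\Phi_{s_j-k_j/2}(W_j\cdot)$. We have $T_K(n)\le\max_jT_{K_j}(n/J)$ and $\|f\|_K\le C_f$.

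It remains to check that $K$ belongs to the family. With probability $1-O(n^{-2})$, the points $W_1x_i$ are $n^{-4}$-separated. The Gaussian components of $K_1$ with $a\ge n^5$ then have matrices at least $I/2$, and their total mass is at least $cn^{-10\bar\nu}$. So $\lambda_{\min}(K_X)\ge n^{-B_0}$ for large $n$. Apply Theorem 1(i) in setting A and use (10). ∎

**Corollary 3.** Let $K=\Phi_{\bar\nu}$. Following [2], let $g$ be the part of $f$ with frequencies $|\xi|\le n^{1/d}$. By (10), $\varepsilon_n(K)\|g\|_K\le Cn^{-s/d}\|f\|_{H^s}$.

The Sobolev embedding, rescaled and summed over a tiling by cubes $Q$ of side $n^{-1/d}$, gives
$$\sum_Q\sup_Q|f-g|^2\le Cn^{1-2s/d}\|f\|_{H^s}^2.$$
Hence $\|f-g\|_*+\|f-g\|_X\le Cn^{-s/d}\|f\|_{H^s}$.

Since $\kappa_K\ge cn^{-2\bar\nu/d}$, Lemma 12 and Proposition 7 give $D(K)\le C\lambda_{\min}(K_X)$. Therefore
$$M(K)\le2D(K)\Big(\frac{\|g\|_K^2}n+\frac{\|y-g\|_X^2}{\lambda_{\min}(K_X)}\Big)\le C\big(\varepsilon_n(K)^2\|g\|_K^2+\|y-g\|_X^2\big).$$
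Apply (3) with $g$ in place of $f$, and use $M(\hat K)\le2M(K)$. ∎

## 8. Proof of Theorem 6

Let $a=3/4$ and $R_*=\sqrt2\,a=1.06\ldots$ For a small $\epsilon>0$ take the density
$$p=\epsilon+(1-\epsilon)\epsilon^{-1}\mathbf 1_{[0,\epsilon]}\quad\text{on }[0,1].$$
In this section, $o(1)$ denotes a quantity whose absolute value is, almost surely for all large $n$, at most a deterministic function of $\epsilon$ that tends to zero with $\epsilon$. That function does not depend on $f$.

Let $k$ be the number of points in $[0,\epsilon]$. Then $k/n=1-o(1)$, and almost surely $\sum_jx_j^2\le\sum_jx_j\le\epsilon n$ for large $n$. Let $x^*$ be the first point of the sequence in $(a,a+\epsilon)$. It does not depend on $n$, and $f(x^*)>0$.

Write $\lambda=R/\sqrt n$. The Hilbert space of the Gaussian kernel consists of the functions $u=e^{-x^2/(2\lambda^2)}F$, where $F=\sum_jc_jx^j$ and $\|u\|^2=\sum_jc_j^2\,j!\,\lambda^{2j}<\infty$. Cauchy–Schwarz gives
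$$|F(w)|\le\|u\|\,e^{n|w|^2/(2R^2)}\qquad(w\in\mathbb C).\tag{11}$$
Let $u_R$ be the interpolant, and put $\ell(R)=n^{-1}\log\|u_R\|$. Define $\ell_0(R)=0$ for $R\le a$, and
$$\ell_0(R)=\frac{a^2}{2R^2}-\frac12+\log\frac Ra\qquad(R\ge a).$$

**Step 1: the determinant.** Let $\Delta=\operatorname{diag}(x_j)$. The Harish-Chandra–Itzykson–Zuber formula [19] gives
$$\det K_X=c_X\,\lambda^{-n(n-1)}\int_{U(n)}\exp\big(\lambda^{-2}[\operatorname{tr}(\Delta U\Delta U^*)-\operatorname{tr}\Delta^2]\big)\,dU.$$
Here $dU$ is Haar probability measure and $c_X>0$ does not depend on $\lambda$. The bracket lies in $[-\epsilon n,0]$. So, after subtracting a term independent of $R$, the function $n^{-2}\log\det K_X$ becomes a function $\phi(R)$ with
$$-\epsilon/R^2\le\phi(R)+(1-1/n)\log R\le0.\tag{12}$$
(A determinant bound of this kind, due to Floater, is used in [10].)

Decreasing $R$ multiplies $K_X$ entrywise by a correlation matrix. By Oppenheim's inequality, $\phi$ is therefore nonincreasing. Maximum likelihood minimises $\Psi_n=2\ell+\phi$.

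**Step 2: a lower bound on the norm.** For all $R$, $\|u_R\|\ge f(x^*)$. Let $F$ correspond to $u_R$, and put
$$H(w)=F(w)\Big/\prod_{x_j\le\epsilon}(w-x_j).$$
This function is entire, because $f$ vanishes on $[0,\epsilon]$. By (11), the maximum principle and interpolation at $x^*$,
$$\max_{|w|\le R}|H|\le\frac{\|u_R\|e^{n/2}}{(R-\epsilon)^k},\qquad|H(x^*)|\ge\frac{f(x^*)e^{na^2/(2R^2)}}{(a+\epsilon)^k}\tag{13}$$
for $R>a+\epsilon$. Comparing these bounds gives
$$\ell(R)\ge\frac{a^2}{2R^2}-\frac12+\frac kn\log\frac{R-\epsilon}{a+\epsilon}+\frac{\log f(x^*)}n.\tag{14}$$
Together with $\|u_R\|\ge f(x^*)$, this shows $\ell\ge\ell_0-o(1)$ uniformly on compact subsets of $(0,\infty)$.

**Step 3: a matching upper bound at $R_*$.** Let $R=R_*$ and $\omega_i(x)=\prod_{j\ne i}(x-x_j)$. The polynomial
$$F=\sum_{x_i>a}f(x_i)\,e^{nx_i^2/(2R^2)}\,\omega_i/\omega_i(x_i)$$
defines an interpolant, so its norm bounds $\|u_R\|$.

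For $j\le n$, the monomial $x^j$ has norm $R^j\sqrt{j!/n^j}\le\sqrt{en}\,(R/\sqrt e)^j$. The coefficient of $x^{n-1-j}$ in $\omega_i$ has modulus at most $(\epsilon n)^j/j!$. Hence $\omega_i$ has norm at most $\sqrt{en}\,(R/\sqrt e)^{n-1}e^{2\epsilon n}$.

Uniformly in $x\in[a,1]$, we have $\mathbb E|1-x_1/x|^{-1/2}\le1+C\epsilon$. Condition on $x_i$ and apply Markov's inequality to the product over $j\ne i$. A union bound and the Borel–Cantelli lemma show that, almost surely for large $n$,
$$|\omega_i(x_i)|\ge x_i^{n-1}e^{-C'\epsilon n}\quad\text{for all }x_i>a.$$
Since $R_*>1$, the function $x^2/(2R_*^2)-\log x$ decreases on $[a,1]$. Combining these estimates gives $\ell(R_*)\le\ell_0(R_*)+o(1)$.

**Step 4: the estimate.** The function $\Psi(R)=2\ell_0(R)-\log R$ has its unique minimum at $R_*$. By (12) and Steps 2 and 3,
$$\Psi_n(R_*)\le\Psi(R_*)+o(1),\qquad\Psi_n\ge\Psi-o(1)\ \text{ on compact sets}.$$
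For $R\le R_-$, monotonicity of $\phi$ gives $\Psi_n(R)\ge-\log R_--o(1)$. For $R\ge2$, (12), (14) and $k/n\ge3/4$ give $\Psi_n(R)\ge\frac12\log R-C$. With $R_-$ small and fixed, these bounds confine the minimisation to a fixed compact interval.

Thus the continuous function $\Psi_n$ attains its minimum, and every minimiser $\hat R$ satisfies
$$\hat R=R_*+o(1),\qquad\ell(\hat R)\le\ell_0(R_*)+o(1),\qquad\ell_0(R_*)=\tfrac12\log2-\tfrac14<0.0966.$$

**Step 5: divergence.** Take $R=\hat R$ in (13), and put $\beta=\frac14-\log a$. Then
$$n^{-1}\log|H|\le\beta+o(1)\ \text{ on the unit disc},\qquad n^{-1}\log|H(x^*)|\ge\beta-o(1).$$
Let $I=[0.9,0.95]$. In the unit disc slit along $I$, the harmonic measure of $I$ is bounded away from zero on $[0.75,0.8]$. By the two-constants theorem, some $x\in I$ has $n^{-1}\log|H(x)|\ge\beta-o(1)$.

Put $t=x/a\in[1.2,\sqrt2]$. Restoring the polynomial and Gaussian factors gives
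$$n^{-1}\log|\hat f(x)|\ge\log t-\frac{t^2-1}4-o(1)\ge0.0723-o(1),$$
because the function of $t$ increases on this interval.

Now fix $\epsilon$ small enough. Almost surely, for large $n$, we have $1\le\hat R\le1.1$ and
$$|\hat f(x)|\ge e^{0.072n},\qquad\|\hat f'\|_\infty\le\|\hat f\|/\hat\lambda\le e^{0.097n}.$$
So $|\hat f|\ge\frac12e^{0.072n}$ on an interval of length $\frac12e^{-0.025n}$. This gives $\|\hat f\|_{L^2[0,1]}\ge ce^{0.059n}$. Since $f$ is bounded, the theorem follows. ∎

## References

1. T. Karvonen, C. J. Oates. Maximum likelihood estimation in Gaussian process regression is ill-posed. *JMLR* 24, 2023.
2. F. Narcowich, J. Ward, H. Wendland. Sobolev error estimates and a Bernstein inequality for scattered data interpolation via radial basis functions. *Constr. Approx.* 24, 2006.
3. D. Krieg, M. Ullrich. Function values are enough for $L_2$-approximation. *Found. Comput. Math.* 21, 2021.
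4. D. Sanz-Alonso. Non-asymptotic analysis of Matérn regression: the roles of target and kernel lengthscales. arXiv:2608.22553.
5. A. Teckentrup. Convergence of Gaussian process regression with estimated hyper-parameters and applications in Bayesian inverse problems. *SIAM/ASA JUQ* 8, 2020.
6. G. Wynne, F.-X. Briol, M. Girolami. Convergence guarantees for Gaussian process means with misspecified likelihoods and smoothness. *JMLR* 22, 2021.
7. T. Karvonen, G. Wynne, F. Tronarp, C. J. Oates, S. Särkkä. Maximum likelihood estimation and uncertainty quantification for Gaussian process approximation of deterministic functions. *SIAM/ASA JUQ* 8, 2020.
8. T. Karvonen. Asymptotic bounds for smoothness parameter estimates in Gaussian process interpolation. *SIAM/ASA JUQ* 11, 2023.
9. S. Petit. An asymptotic study of the joint maximum likelihood estimation of the regularity and the amplitude parameters of a periodized Matérn model. 2025.
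10. S. Pramanick, T. Karvonen. Lengthscale estimation for the Gaussian kernel and deterministic response functions. arXiv:2611.13930.
11. A. Qaqish, S. Banerjee, D. Li. Sharp asymptotic theory of maximum likelihood estimation for Gaussian processes with a Matérn kernel. arXiv:2611.29841.
12. B. Knapik, B. Szabó, A. van der Vaart, H. van Zanten. Bayes procedures for adaptive inference in inverse problems for the white noise model. *Probab. Theory Relat. Fields* 164, 2016.
13. A. Bhattacharya, D. Pati, D. Dunson. Anisotropic function estimation using multi-bandwidth Gaussian processes. *Ann. Statist.* 42, 2014.
14. T. Karvonen, C. J. Oates. Why not to use the Gaussian kernel. arXiv:2608.26974.
15. S. Foucart, H. Rauhut. *A Mathematical Introduction to Compressive Sensing.* Birkhäuser, 2013.
16. T. Jahn, T. Ullrich, F. Voigtlaender. Sampling numbers of smoothness classes via $\ell^1$-minimization. *J. Complexity* 79, 2023.
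17. R. Arcangéli, M. C. López de Silanes, J. J. Torrens. An extension of a bound for functions in Sobolev spaces, with applications to $(m,s)$-spline interpolation and smoothing. *Numer. Math.* 107, 2007.
18. A. Cohen, M. Davenport, D. Leviatan. On the stability and accuracy of least squares approximations. *Found. Comput. Math.* 13, 2013.
19. C. Itzykson, J.-B. Zuber. The planar approximation II. *J. Math. Phys.* 21, 1980.
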